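# Window calibration and the sharpness of probabilistic forecasts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic forecasts are commonly required to be as sharp as possible subject to calibration. Gneiting, Balabdaoui and Raftery (2007) conjectured that this goal singles out the ideal forecast, and asked whether their notion of strong calibration is enough for the purpose. We show that it is not. A strongly calibrated forecaster can be sharper than the ideal one by an arbitrary factor, both in average variance and in the width of every prediction interval between two prescribed levels. We then show that the conjecture becomes true when the excess probability integral transform, introduced for the study of tail calibration, is checked on every finite union of intervals. These unconditional checks are jointly equivalent to auto-calibration. No bound on the number of intervals suffices in general, but half-lines suffice for one family of sharpness measures.

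## 1 Introduction

A probabilistic forecast should be calibrated, and it should be sharp. Gneiting, Balabdaoui and Raftery (2007), henceforth GBR, proposed to maximize sharpness subject to calibration. Their justification was a conjecture, the *sharpness principle*, according to which this goal is equivalent to issuing the ideal forecast, the distribution from which the outcome is actually drawn. If the principle fails, a forecaster can be rewarded for overconfidence that the calibration checks do not detect.

GBR stated the conjecture loosely and offered two precise readings in their Section 2.4. They call a forecaster strongly calibrated if it is probabilistically, exceedance and marginally calibrated. The first reading is that a strongly calibrated forecaster must be close to the ideal one, and they asked for a proof or a counterexample. The second is that a sufficiently calibrated forecaster is at least as spread out as the ideal one. They showed that none of their three notions suffices alone, and left combinations open.

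Pal (2009) claimed the second reading under probabilistic calibration, and later gave a counterexample (Pal, 2010). Pal (2009) also asked which notions of calibration make the ideal forecaster the unique sharpest one. Machete (2012, Proposition 1) stated that probabilistic and marginal calibration together leave only the ideal and the climatological forecaster. This is contradicted by Example 2.4(a) of Gneiting and Resin (2023). In that example, a direct calculation shows that the ideal forecasts even have the larger average variance, by about five percent, but exceedance calibration fails. On the positive side, Tsyplakov (2011) proved the principle under auto-calibration; see also Bröcker (2009) and Pohle (2020). Auto-calibration conditions on the entire forecast distribution, whereas the notions of GBR are plain averages over forecast cases, and it is regarded as very hard to check (Resin et al., 2026). To our knowledge, both readings have remained open for strong calibration.

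In this paper, we answer both in the negative, and we identify averages for which the principle does hold. We use two ideas from the work of Allen et al. (2024) on tail calibration. The first is that classical checks say little about the tails of a forecast. We show that exceedance calibration can be enforced by changes to tails of arbitrarily small mass, so that it offers no protection against overconfidence. The second is their device for inspecting the tails: restrict the forecast to a region, compute the probability integral transform (PIT) there, and compare with the predicted mass of the region. We show that doing this on all finite unions of intervals is equivalent to conditioning on the forecast.

Section 2 introduces window calibration and establishes the sharpness principle for it. Section 3 disproves the principle for strong calibration. Section 4 contains examples showing that the number of intervals cannot be bounded, and Section 5 concludes. The longer proofs are in Appendix A.

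## 2 Window calibration

Let $Y$ be a real-valued outcome and $F$ a random cumulative distribution function (cdf). We write $F(A)$ for the probability that $F$ assigns to a set $A$. Let $\mathcal G\supseteq\sigma(F)$ be a $\sigma$-algebra representing the information available to nature. The *ideal forecast* $G$ is the conditional cdf of $Y$ given $\mathcal G$.

A *finite system* is a list of pairs of cdfs $(F_t,G_t)$, $t=1,\dots,T$. We identify it with the model in which $t$ is drawn uniformly, $F=F_t$, $Y\sim G_t$ and $\mathcal G=\sigma(t)$. Repeating the list periodically gives infinite sequences as in GBR.

### 2.1 Classical notions of calibration

Suppose that $F$ and $G$ are continuous and strictly increasing on $\mathbb R$. Following GBR, the forecast is *probabilistically*, *exceedance* or *marginally calibrated* if, respectively,
$$
\mathsf E[G(F^{-1}(p))]=p,\qquad \mathsf E[G^{-1}(F(x))]=x,\qquad \mathsf E[G(x)]=\mathsf E[F(x)],\tag{1}
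$$
for all $p\in(0,1)$ and $x\in\mathbb R$. It is *strongly calibrated* if all three conditions hold. It is *auto-calibrated* if $F$ is the conditional cdf of $Y$ given $F$.

Let $H$ be a measure of spread; GBR use the variance. In the terminology of Pal (2009), a notion of calibration satisfies the *weak sharpness principle* for $H$ if it implies
$$
\mathsf E[H(F)]\ge \mathsf E[H(G)].\tag{2}
$$
It satisfies the *strong sharpness principle* if, in addition, equality forces $F=G$ almost surely.

### 2.2 Notions of window calibration

In the rest of this section, we make the following assumption. It places no restriction on the regularity of $G$.

**(A1)** There is an open interval $I$, possibly $\mathbb R$, such that almost surely $Y\in I$, $F(I)=1$, and $F$ has a density $f$ that is continuous and positive on $I$.

A *window* is a finite union $A$ of subintervals of $I$ of positive length. On the event $\{Y\in A\}$, define
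$$
Z_F^A=\frac{F(A\cap(-\infty,Y])}{F(A)} .
$$

**Definition 1.** The forecast $F$ is *calibrated on the window* $A$ if
$$
\mathsf P\bigl(Z_F^A\le u,\ Y\in A\bigr)=u\,\mathsf E[F(A)]\qquad\text{for all }u\in[0,1].\tag{3}
$$
It is *window calibrated* if it is calibrated on every window.

Like the conditions in (1), condition (3) is an average over all forecast cases. The choice $A=I$ gives probabilistic calibration, and the choice $u=1$ gives marginal calibration.

**Remark 2 (Origin of the definition).** For $A=(t,\infty)$, the variable $Z_F^A$ is the excess PIT of Allen et al. (2024), and (3) says that their combined ratio equals $u$. They require this in the limit of large $t$. Related transforms for fixed thresholds appear in Allen et al. (2023) and Mitchell and Weale (2023). Wessel and Allen (2026) call (3) on an interval outcome-conditional calibration, and note that disconnected sets can be used too. That auto-calibration implies (3) is known from these works. Our contribution is the converse.

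### 2.3 Implications of window calibration

**Theorem 3.** *Under (A1), $F$ is window calibrated if and only if it is auto-calibrated.*

The proof is given in Appendix A. It shrinks $m$ intervals to points at different rates, which gives a problem with $m$ outcomes and arbitrary weights. That problem is solved by the following lemma, whose proof is also in Appendix A. The case $m=2$ is close to the equivalence of probabilistic and auto-calibration for binary outcomes (Gneiting and Ranjan, 2013).

**Lemma 4.** *Let $f_1,\dots,f_m$ be positive measurable functions on a measurable space, let $\lambda_1,\dots,\lambda_m$ be measures on it, and let $\beta_1,\dots,\beta_m$ be finite constants. For $w\in(0,\infty)^m$, put $S_j=\sum_{i\le j}w_if_i$, $S_0=0$ and $W=S_m$. Suppose that, for all such $w$ and all $u\in[0,1]$,*
$$
\sum_{j=1}^m\int\min\{(uW-S_{j-1})_+,\,w_jf_j\}\,d\lambda_j=u\sum_{j=1}^m w_j\beta_j .\tag{4}
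$$
*Then $\int\psi(f_1,\dots,f_m)\,d\lambda_j$ does not depend on $j$, for every Borel function $\psi\ge0$ that is positively homogeneous of degree one.*

Both readings of the conjecture now follow for window calibration. The step from auto-calibration to (2) is the argument of Tsyplakov (2011).

**Corollary 5.** *Assume (A1) and let $F$ be window calibrated.*

*(a) In a finite system with distinct forecasts $F_1,\dots,F_T$, we have $F_t=G_t$ for all $t$.*

*(b) If $\mathsf E[\operatorname{var}(F)]<\infty$, then (2) holds for the variance and for the standard deviation.*

*(c) Let $S$ be a scoring rule that is strictly proper on a class containing $F$ and $G$, with $S(F,Y)$ and $S(G,Y)$ integrable. Then (2) holds for the entropy $H(P)=\int S(P,y)\,dP(y)$, with equality only if $F=G$ almost surely.*

*Proof.* By Theorem 3, $F=\mathsf E[G\mid F]$, which gives (a). The law of total variance yields $\operatorname{var}(F)\ge\mathsf E[\operatorname{var}(G)\mid F]$, and (b) follows, using Jensen's inequality for the square root. For (c), we have $\mathsf E[H(F)]=\mathsf E[S(F,Y)]\ge\mathsf E[S(G,Y)]=\mathsf E[H(G)]$, and the inequality is strict unless $F=G$ almost surely. ∎

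Part (c) covers the Shannon entropy and the Gini mean difference. For another family of measures, the excess PITs of the two tails are already enough. Let $\pi$ be a probability measure with a positive density on $I$, such as the climatological distribution. For $P$ with density $p$, put
$$
H_\pi(P)=\int_I\log p\,d\pi .
$$
Up to an additive constant, when that constant is finite, this is minus the Kullback–Leibler divergence $\mathrm{KL}(\pi\,\|\,P)$. For uniform $\pi$, it is the Burg entropy.

**Proposition 6.** *Assume (A1), and suppose that $G$ has a density $g$ and that $\mathsf E\int|\log f|\,d\pi<\infty$. If $F$ is calibrated on $I\cap(t,\infty)$ and on $I\cap(-\infty,t)$ for all $t\in I$, then (2) holds for $H_\pi$, with equality only if $F=G$ almost surely.*

*Proof.* Let $\theta\ge0$ be continuous with compact support in $I$. Multiply (3) for $A=I\cap(t,\infty)$ by $\theta(t)/u$ and integrate over $t$. The thresholds $t<Y$ with $Z_F^A\le u$ are those with $1-F(t)\le(1-F(Y))/(1-u)$. They form an interval ending at $Y$ whose length, divided by $u$, tends to $(1-F(Y))/f(Y)$ as $u\downarrow0$. By Fatou's lemma,
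$$
\mathsf E\Bigl[\theta(Y)\frac{1-F(Y)}{f(Y)}\Bigr]\le\int\theta(t)\,\mathsf E[1-F(t)]\,dt .
$$
The same argument for $A=I\cap(-\infty,t)$ and the event $\{Z_F^A>1-u\}$ gives this inequality with $F$ in place of $1-F$. Adding the two, we find $\mathsf E[\theta(Y)/f(Y)]\le\int\theta(t)\,dt$. Hence $\mathsf E[g(x)/f(x)]\le1$ for almost every $x\in I$. Since $\log z\le z-1$, with equality only at $z=1$, we obtain $\mathsf E\int\log(g/f)\,d\pi\le0$, with equality only if $g=f$ almost everywhere, almost surely. ∎

The hypothesis of Proposition 6 is strictly weaker than auto-calibration; see Example 12.

## 3 Strong calibration and the sharpness principle

The next theorem refutes the weak principle for strong calibration.

**Theorem 7.** *For every $K>1$ and $\varepsilon\in(0,1/2)$, there is a strongly calibrated finite system of continuous, strictly increasing cdfs on $\mathbb R$ with finite variances such that*

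*(a) $\sum_t\operatorname{var}(G_t)\ge K\sum_t\operatorname{var}(F_t)$;*

*(b) for every $t$ and all $\varepsilon\le p<p'\le1-\varepsilon$,*
$$
G_t^{-1}(p')-G_t^{-1}(p)=K\{F_t^{-1}(p')-F_t^{-1}(p)\}.\tag{5}
$$

In particular, in every forecast case, each central prediction interval with coverage at most $1-2\varepsilon$ is $K$ times shorter than the ideal one.

The main difficulty is exceedance calibration, which is the only condition in (1) that is nonlinear in $G$. We first ignore it. Call a list $(F_t,G_t)$, $t=1,\dots,T$, a *core system* if it has two properties:

- The cdfs $F_t$ and $G_t$ restrict to bi-Lipschitz bijections from a common compact interval $[a_t,b_t]$ onto $[0,1]$.
- The first and third conditions in (1) hold.

Exceedance calibration can then be added in the tails. Hiding a change in a small amount of tail mass is also the method that Brehmer and Strokorb (2019) use for scoring rules. Here the change must solve a nonlinear equation and leave the other two conditions exactly intact.

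**Proposition 8 (Tail repair).** *For every core system there are an integer $N$ and shifts $s_1,\dots,s_{2N}$ with the following property. For every $\eta\in(0,1/4)$, there is a strongly calibrated finite system $(F_{t,j},G_{t,j})$, $t\le T$, $j\le2N$, of continuous, strictly increasing cdfs on $\mathbb R$ such that, for $x\in[a_t,b_t]$,*
$$
F_{t,j}(s_j+x)=\eta+(1-2\eta)F_t(x),\qquad G_{t,j}(s_j+x)=\eta+(1-2\eta)G_t(x).\tag{6}
$$
*Moreover, $\operatorname{var}(F_{t,j})\to\operatorname{var}(F_t)$ and $\operatorname{var}(G_{t,j})\to\operatorname{var}(G_t)$ as $\eta\to0$.*

The proof is given in Appendix A. The proposition immediately refutes the first reading of the conjecture.

**Example 9 (Strong calibration does not imply closeness to the ideal forecast).** Let every $F_t$ be uniform on $[0,1]$. For $\gamma\in(0,1)$, let $G_t$ have density $\gamma+(1-\gamma)T\,\mathbf 1_{[(t-1)/T,\,t/T]}$ on $[0,1]$. This is a core system. After repair, the total variation distance between each forecast and its ideal counterpart is at least $(1-2\eta)(1-\gamma)(1-1/T)$, which can be arbitrarily close to one.

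For Theorem 7, we need a core system that is too sharp.

**Example 10 (Overconfident forecaster).** Fix $K>1$, $c\in(0,1/20)$ and an integer $m\ge3$. For a function $d$ on $[0,1]$, write $\tilde d(p)=d(1-p)$. Define
$$
d_0(p)=\min\Bigl\{\frac p4,\,c,\,\frac{1-p}4\Bigr\},\qquad d_1(p)=\min\Bigl\{\frac p4,\,c,\,\frac{m(1-p)}2\Bigr\},\qquad d_2=\Bigl(1-\frac1m\Bigr)d_0+\frac1m\tilde d_1 .
$$
For $i=1,2$, the function $d_i$ increases strictly from $0$ to $c$ on $[0,4c]$, is constant on $[4c,r_i]$, and decreases strictly to $0$ on $[r_i,1]$. Here $r_1=1-2c/m$ and $r_2=1-4c$. Its slope never exceeds $3/4$.

Put $L_1=m$ and $L_2=2$. We define a cdf $F_i$ on $[-L_i,L_i]$ in three steps.

1. Let $F_i$ map the first unit interval onto $[0,4c]$ and the last one onto $[r_i,1]$, in such a way that $d_i(F_i(x))=c(L_i-|x|)$ on both.
2. For $p\in[4c,1-4c]$, let $F_i^{-1}(p)=1-L_i+\kappa_i(K^{p/c}-K^4)$. Choose $\kappa_i>0$ so that $F_1^{-1}(1-4c)=2-m$ and $F_2^{-1}(1-4c)=1$.
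3. Complete $F_1$ by linear interpolation through $(2-m,\,1-4c)$, $(3-m,\,1-4c/m)$ and $(m-1,\,r_1)$.

Let $G_i=F_i-d_i\circ F_i$. The mirror image of $(F_i,G_i)$ is the pair $(1-F_i(-\,\cdot),\,1-G_i(-\,\cdot))$. The system consists of $(F_1,G_1)$ and its mirror image, together with $m$ copies each of $(F_2,G_2)$ and its mirror image.

The function $G_i-F_i=-c\min\{1,(L_i-|x|)_+\}$ is even, so the mirror image cancels it. This gives marginal calibration. The sum of $G\circ F^{-1}-\mathrm{id}$ over the system is $(\tilde d_1-d_1)+m(\tilde d_2-d_2)=0$. Hence we have a core system.

For $p\in[5c,1-5c]$, we have $G_i^{-1}(p)=F_i^{-1}(p+c)$. By step 2 and symmetry, every pair satisfies (5) for $p,p'\in[5c,1-5c]$.

Finally, $F_1$ has mass $1-4c/m$ on $[-m,3-m]$, so $\operatorname{var}(F_1)\le9+16cm$. Also $\operatorname{var}(F_2)\le4$. On the other hand, $G_1$ has mass at least $1/2$ on $[-m,2-m]$ and at least $c$ on $[m-1,m]$, so $\operatorname{var}(G_1)\ge c(2m-3)^2/2$. Summing over the system,
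$$
\frac{\sum\operatorname{var}(G)}{\sum\operatorname{var}(F)}\ge\frac{c(2m-3)^2}{18+32cm+8m}.\tag{7}
$$

*Proof of Theorem 7.* Take Example 10 with $c=\varepsilon/10$, and with $m$ so large that the right-hand side of (7) exceeds $K$. Apply Proposition 8 with $\eta\le\varepsilon/2$ small enough for (a) to hold. By (6), the quantiles of the new pairs at a level $p\in[\varepsilon,1-\varepsilon]$ are the shifted quantiles of the old pairs at the level $(p-\eta)/(1-2\eta)\in[5c,1-5c]$. This gives (b). ∎

## 4 Examples with a bounded number of intervals

Theorem 3 uses windows with arbitrarily many components. We now show that this is unavoidable, already for the weak principle.

Both examples have $I=\mathbb R$ and $G=F+\chi\,d\circ F$. Here $\chi$ is a $\mathcal G$-measurable coefficient, and $d$ is a fixed smooth function with $d(0)=d(1)=0$. Given $\mathcal G$, the PIT $F(Y)$ has density $1+\chi d'$, and therefore
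$$
\mathsf P\bigl(Z_F^A\le u,\ Y\in A\mid\mathcal G\bigr)=uF(A)+\chi\int_B d'(p)\,dp .\tag{8}
$$
The set $B\subseteq[0,1]$ is determined by $u$ and by the values of $F$ at the endpoints of the components of $A$. Below, $\Phi$ is the standard normal cdf.

**Example 11 (No bound on the number of intervals suffices).** Fix $k\ge1$ and let $n=2k+1$. Let $h$ be smooth with compact support in $(0,1)$, and suppose that
$$
\int h(x)\,dx=0,\qquad b:=-2\int xh(x)\,dx>0,\qquad \sup|h'|<\min_{[0,n+1]}\Phi'.
$$
Let $\xi_1,\dots,\xi_n$ be independent symmetric signs. For $|\delta|\le1$, put
$$
F(x)=\Phi(x)+\sum_{j=1}^n\xi_jh(x-j),\qquad G=F+\chi h,\qquad\chi=\delta\,\xi_1\cdots\xi_n .
$$
This is a finite system satisfying (A1), of the above form with $d=h\circ\Phi^{-1}$.

Each value of $F$ depends on at most one sign. If $A$ has at most $k$ components, the set $B$ thus depends on at most $2k$ signs. By the classical parity construction, $\chi$ has mean zero given any $n-1$ signs. So (8) shows that $F$ is calibrated on every window with at most $k$ components. For the same reason, $F$ is threshold and quantile calibrated in the sense of Gneiting and Resin (2023).

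All means are zero, $\operatorname{var}(F)=1+b\sum_j\xi_j$, and $\operatorname{var}(G)=\operatorname{var}(F)+b\chi$. Let $v(s)=(1+bs)^{-1/2}$. This function is smooth on $[-n,n]$, because $1-bn$ is a positive variance. With $U_1,\dots,U_n$ independent and uniform on $(-1,1)$,
$$
\frac{\partial}{\partial\delta}\,\mathsf E\bigl[\operatorname{var}(G)^{1/2}\bigr]\Big|_{\delta=0}=\frac b2\,\mathsf E\Bigl[\xi_1\cdots\xi_n\,v\Bigl(\sum_j\xi_j\Bigr)\Bigr]=\frac b2\,\mathsf E\Bigl[v^{(n)}\Bigl(\sum_jU_j\Bigr)\Bigr]<0,
$$
since $n$ is odd. For small $\delta<0$, the forecaster therefore has a strictly smaller average standard deviation than the ideal forecaster.

**Example 12 (Single intervals do not suffice for the variance).** Let $h\ge0$ be smooth, nonzero and compactly supported, and so small that $F_t=\Phi+th$ has a positive density for $t=0,1,2,3$. Put $(c_0,\dots,c_3)=(1,-3,3,-1)$ and $G_t=F_t+\delta c_tF_t(1-F_t)$, where $|\delta|<1/3$.

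If $A$ is an interval, the endpoints of $B$ are affine in $t$, so the integral in (8) is a quadratic polynomial in $t$. The weights $c_t$ annihilate such polynomials. Hence $F$ is calibrated on every interval, bounded or not.

The mean of $F_t$ is $-t\int h$, and so
$$
\frac{\partial}{\partial\delta}\sum_t\operatorname{var}(G_t)\Big|_{\delta=0}=-2\sum_tc_t\int\Bigl(x+t{\textstyle\int}h\Bigr)F_t(x)\{1-F_t(x)\}\,dx=-12\int h\int h^2<0 .
$$
Here we used that only the cubic term in $t$ contributes, and that $\sum_tc_tt^3=-6$. For small $\delta<0$, inequality (2) fails for the variance.

## 5 Discussion

Under the notions of calibration for which it was proposed, the sharpness principle is false in both of its readings. A strongly calibrated forecaster can be almost singular with respect to the ideal one, and it can understate uncertainty by any factor. Exceedance calibration does not help, since it can be arranged in tails of negligible mass.

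The principle is restored by checking the PIT within regions of the outcome space. Taken over all windows, these checks carry the same information as conditioning on the whole forecast. This gives a population-level justification for diagnostics in the style of tail calibration: under (A1), every failure of auto-calibration is visible in an ordinary PIT plot or occurrence ratio on some window. It also provides answers to Pal's question that involve no conditioning on the forecast, namely all windows for the entropies of strictly proper scoring rules, and half-lines for $H_\pi$.

Some questions remain. Example 11 rules out a bounded number of intervals for the standard deviation, but for the variance we have only ruled out single intervals. We have not treated forecasts with atoms or with varying supports. Finally, our results are about exact calibration, and they do not say how to select informative windows from a finite sample.

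## A Omitted proofs and calculations

### Proof of Lemma 4

*1. Integrability.* Setting $u=1$ in (4) gives $\int f_j\,d\lambda_j=\beta_j$.

For $i>j$, take $u=\epsilon^2$, $w_i=\epsilon^{-2}$, $w_j=\epsilon^{-1}$, and all other weights equal to $\epsilon$. As $\epsilon\downarrow0$, the $j$th integrand in (4) tends to $f_i$ and the right-hand side tends to $\beta_i$. All terms are nonnegative, so Fatou's lemma gives $\int f_i\,d\lambda_j\le\beta_i$.

Subtracting (4) from its version at $u=1$ yields (4) with the order of the indices reversed and with $1-u$ in place of $u$. The bound therefore holds for $i<j$ as well. Thus every $f_i$ is integrable with respect to every $\lambda_j$, which justifies each use of dominated convergence below.

*2. Separating the terms.* Write $\int\cdot\,d\alpha_j$ for $\int\cdot\,d\lambda_{j+1}-\int\cdot\,d\lambda_j$. The $j$th integrand in (4) equals $(uW-S_{j-1})_+-(uW-S_j)_+$. Summation by parts gives
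$$
u\int W\,d\lambda_1+\sum_{j=1}^{m-1}\int(uW-S_j)_+\,d\alpha_j=u\sum_{j=1}^m w_j\beta_j .
$$
Divide by $u$ and let $u\downarrow0$. Since $S_j>0$, the sum on the left disappears in the limit, so $\int W\,d\lambda_1=\sum_j w_j\beta_j$. Consequently, for all $w$ and $u$,
$$
\sum_{j=1}^{m-1}\int(uW-S_j)_+\,d\alpha_j=0.\tag{9}
$$

We show by induction on $k$ that $\lambda_k$ and $\lambda_{k+1}$ give the same integral to every $\psi$ as in the statement. Suppose this is known for all indices below $k$. Then the terms with $j<k$ in (9) vanish.

For $a\in(0,\infty)^m$, put $L=\sum_{i\le k}a_if_i$ and $R=\sum_{i>k}a_if_i$. In (9), take $u=\epsilon$, with $w_i=a_i$ for $i\le k$ and $w_i=a_i/\epsilon$ for $i>k$. Then $uW=\epsilon L+R$ and $S_k=L$, while $S_j\to\infty$ for $j>k$ as $\epsilon\downarrow0$. In the limit,
$$
\int(R-L)_+\,d\alpha_k=0\qquad\text{for all }a\in(0,\infty)^m.\tag{10}
$$

*3. Inversion.* What remains is a uniqueness argument of Cramér–Wold type. In (10), we may replace $L$ by $tL$ for any $t>0$. Letting $t\downarrow0$ gives $\int R\,d\alpha_k=0$, and hence $\int\min(R,tL)\,d\alpha_k=0$ for all $t>0$. For $s=1/2+\mathrm i\tau$ with $\tau\in\mathbb R$,
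$$
\int_0^\infty\min(R,tL)\,t^{-s-1}\,dt=\frac{L^sR^{1-s}}{s(1-s)} .
$$
The integral of the absolute value is $4\sqrt{LR}\le2(L+R)$. By Fubini's theorem, $\int L^sR^{1-s}\,d\alpha_k=0$.

Let $L_0$ and $R_0$ be the values of $L$ and $R$ at $a=(1,\dots,1)$. Put $\zeta_i=f_i/L_0$ for $i\le k$ and $\zeta_i=f_i/R_0$ for $i>k$. Differentiate the last identity $n_i$ times in each $a_i$, at $a=(1,\dots,1)$. Near this point, each derivative is dominated by a constant multiple of $L_0+R_0$. The constant factors that appear are nonzero, because $s$ is not an integer. We obtain
$$
\int\zeta_1^{n_1}\cdots\zeta_m^{n_m}\,e^{\mathrm i\tau\log(L_0/R_0)}\sqrt{L_0R_0}\,d\alpha_k=0
$$
for all integers $n_i\ge0$ and all real $\tau$.

Since $\zeta\in[0,1]^m$, the Weierstrass theorem and the uniqueness of Fourier transforms apply. They show that the finite measures $\sqrt{L_0R_0}\,\lambda_k$ and $\sqrt{L_0R_0}\,\lambda_{k+1}$ have the same image under $(\zeta,\log(L_0/R_0))$. By homogeneity, $\psi(f_1,\dots,f_m)/\sqrt{L_0R_0}$ is a Borel function of these variables. This completes the induction. ∎

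### Proof of Theorem 3

If $F$ is auto-calibrated, then given $F$ and $Y\in A$, the variable $Z_F^A$ is uniform. This yields (3).

Conversely, suppose that $F$ is window calibrated. We identify $F$ with its density $f$, a random element of the Polish space $C(I)$. By (3) with $u=1$, the outcome $Y$ has density $\bar f(y)=\mathsf E[f(y)]$. For the almost all $y$ at which this is finite, define measures on the set of positive continuous densities by
$$
\mu_y(df)=\bar f(y)\,\mathsf P(df\mid Y=y),\qquad\lambda_y(df)=\frac{\mu_y(df)}{f(y)} .
$$
The law of $(f,Y)$ is $f(y)\,\lambda_y(df)\,dy$. We will show that $\lambda_y$ does not depend on $y$.

*1. Shrinking the windows.* Fix $m\ge2$, $w\in(0,\infty)^m$ and $u\in[0,1]$. Let $\Delta=\{x\in I^m:x_1<\dots<x_m\}$, and let $\theta$ be continuous with compact support in $\Delta$. For small $h>0$ and all $x$ in the support of $\theta$, the set $A=\bigcup_j(x_j,x_j+hw_j]$ is a window with $m$ disjoint components. Multiply (3) by $\theta(x)/h$ and integrate over $x$.

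By continuity of translation in $L^1$, the right-hand side tends to $\int\theta(x)\,u\sum_jw_j\bar f(x_j)\,dx$ as $h\downarrow0$.

On the left-hand side, split according to the component $j$ that contains $Y$, and substitute $x_j=Y-vhw_j$. This gives
$$
\sum_{j=1}^mw_j\,\mathsf E\int\!\!\int_0^1\theta(x)\,\mathbf 1\{Z_F^A\le u\}\,dv\,dx_{-j},
$$
where $x_{-j}$ collects the other coordinates. Write $f_i=f(x_i)$ and use the notation of Lemma 4. As $f$ is continuous and positive, $Z_F^A$ tends to $(S_{j-1}+vw_jf_j)/W$, evaluated at $x_j=Y$. This limit equals $u$ for at most one $v$, and
$$
w_j\int_0^1\mathbf 1\{S_{j-1}+vw_jf_j\le uW\}\,dv=\frac{\min\{(uW-S_{j-1})_+,\,w_jf_j\}}{f_j}.
$$
By bounded convergence, the left-hand side tends to
$$
\int\theta(x)\sum_{j=1}^m\int\min\{(uW-S_{j-1})_+,\,w_jf_j\}\,d\lambda_{x_j}\,dx .
$$

Since $\theta$ is arbitrary, (4) holds for almost every $x\in\Delta$, with $\lambda_j=\lambda_{x_j}$ and $\beta_j=\bar f(x_j)$. We may choose one null set for all rational $(w,u)$. By dominated convergence, (4) then holds for all $(w,u)$ outside that null set. The conclusion of Lemma 4 is symmetric in the points, so it holds for almost every $x\in I^m$.

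*2. Letting the number of points grow.* Draw $x_1,x_2,\dots$ independently from a distribution with a positive density on $I$. Almost surely, the sequence is dense in $I$ and the conclusion of Lemma 4 holds at $(x_1,\dots,x_m)$ for every $m$. Fix such a sequence.

Apply the conclusion with $\psi(z)=z_1\mathbf 1\{z/z_1\in C\}$, where $C$ is a Borel set. It shows that the finite measure $f(x_1)\lambda_{x_1}(df)$ agrees with $f(x_1)\lambda_{x_2}(df)$ on the $\sigma$-algebra generated by the ratios $f(x_i)/f(x_1)$, $i\le m$. The ratios for all $i$ determine $f$, since $f$ is continuous and integrates to one. Hence these $\sigma$-algebras increase to an algebra that generates the Borel sets, and $\lambda_{x_1}=\lambda_{x_2}$.

By Fubini's theorem, there is a measure $\lambda$ such that $\lambda_y=\lambda$ for almost every $y$. The law of $(f,Y)$ is thus $\lambda(df)\,f(y)\,dy$. Integrating out $y$ shows that $\lambda$ is the law of $f$. Therefore $Y$ has conditional density $f$ given $F$. ∎

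### Proof of Proposition 8

Call $G\circ F^{-1}-\mathrm{id}$, $G^{-1}\circ F-\mathrm{id}$ and $G-F$ the probabilistic, exceedance and marginal *defects* of a pair. A finite system is strongly calibrated if and only if each of the three defects sums to zero.

After an affine change of variable, we may assume that $[a_t,b_t]\subseteq[0,1]$ for all $t$. The function
$$
e=\sum_t(G_t^{-1}\circ F_t-\mathrm{id})\,\mathbf 1_{[a_t,b_t]}
$$
is Lipschitz, with constant $\Lambda$ say, and vanishes outside $(0,1)$. Choose an integer $q\ge\max(1,40\Lambda)$ and put $N=8q$.

*1. Placing the cores.* Take the shifts $-N-1,\dots,-2$, which define the *left pairs*, and $1,\dots,N$, which define the *right pairs*. Define each pair on its shifted interval by (6). These pieces have total probabilistic and marginal defect zero. Their total exceedance defect is $e^*=\sum_je(\cdot-s_j)$. This function is $\Lambda$-Lipschitz and vanishes outside the interiors of $[-N-1,-1]$ and $U=[1,N+1]$. We cancel it on $U$ using the upper tails of the left pairs.

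*2. Insertions.* For $k>1$, let $\mathcal L_k$ be the set of functions on $[0,1]$ that vanish at both endpoints and have Lipschitz constant at most $1/k$. It is complete in the supremum norm. For $v\in\mathcal L_k$, put $\iota(v)=(\mathrm{id}+v)^{-1}-\mathrm{id}$. For $k>2$, the slopes of $\mathrm{id}+v$ are between $1-1/k$ and $1+1/k$, which gives
$$
\iota(\iota(v))=v,\qquad\iota(v)\in\mathcal L_{k-1},\qquad\|\iota(v)-\iota(v')\|_\infty\le\frac k{k-1}\|v-v'\|_\infty\tag{11}
$$
for $v,v'\in\mathcal L_k$.

For a compact interval $V$, let $\varphi_V$ be the increasing affine map of $V$ onto $[0,1]$. Let $V\subseteq U$ and $J\subseteq[1-\eta/2,1-\eta/4]$ be compact intervals. To *insert* $(V,J,v)$ into a left pair means to set
$$
F=\varphi_J^{-1}\circ\varphi_V,\qquad G=\varphi_J^{-1}\circ(\mathrm{id}+v)\circ\varphi_V\qquad\text{on }V .
$$
This is compatible with monotonicity, since $V$ lies strictly to the right of the core and $J$ lies strictly above its levels. The insertion adds three defects:

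- the probabilistic defect $|J|\,v\circ\varphi_J$ on $J$;
- the marginal defect $|J|\,v\circ\varphi_V$ on $V$;
- the exceedance defect $|V|\,\iota(v)\circ\varphi_V$ on $V$.

The last of these does not depend on $J$, and so it does not shrink with $\eta$.

Choose $J$ and $J'$ with $|J'|=10|J|$, and let $U_1,U_2$ be the two halves of $U$. Consider the eight insertions
$$
(U,J,v)\text{ twice},\qquad(U,J',-v/10)\text{ twice},\qquad(U_i,J,-v)\text{ and }(U_i,J',v/10)\text{ for }i=1,2 .
$$
Their probabilistic defects cancel on $J$ and on $J'$ separately. Their marginal defects cancel on $U$, $U_1$ and $U_2$ separately. Their total exceedance defect is $|U|\,\Psi(v)\circ\varphi_U$, where
$$
\Psi(v)=2\iota(v)+2\iota(-v/10)+\mathcal R[\iota(-v)+\iota(v/10)] .
$$
Here $(\mathcal Rz)(x)=z(2x)/2$ on $[0,1/2]$ and $(\mathcal Rz)(x)=z(2x-1)/2$ on $[1/2,1]$. The linear operator $\mathcal R$ preserves Lipschitz constants and halves the supremum norm.

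Perform each of the eight insertions $q$ times, always in a different left pair. This is possible because there are $NT\ge8q$ left pairs. The exceedance defect on $U$ is then cancelled if $\Psi(v)=-e_0$, where $e_0=e^*\circ\varphi_U^{-1}/(q|U|)\in\mathcal L_{40}$.

*3. Solving the equation.* With $v=\iota(z)$, the equation $\Psi(v)=-e_0$ becomes $z=\Gamma(z)$, where
$$
\Gamma(z)=-\frac{e_0}2-\iota\bigl(-\iota(z)/10\bigr)-\frac12\,\mathcal R\Bigl[\iota\bigl(-\iota(z)\bigr)+\iota\bigl(\iota(z)/10\bigr)\Bigr].
$$
By (11), the maps $z\mapsto\iota(\pm\iota(z)/10)$ send $\mathcal L_{20}$ into $\mathcal L_{189}$ and are $20/189$-Lipschitz in the supremum norm. The map $z\mapsto\iota(-\iota(z))$ sends $\mathcal L_{20}$ into $\mathcal L_{18}$ and is $10/9$-Lipschitz. Since
$$
\frac1{80}+\frac1{189}+\frac12\Bigl(\frac1{18}+\frac1{189}\Bigr)<\frac1{20}
\qquad\text{and}\qquad
\frac{20}{189}+\frac14\Bigl(\frac{10}9+\frac{20}{189}\Bigr)<\frac12,
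$$
the map $\Gamma$ is a contraction of $\mathcal L_{20}$ into itself. Its fixed point gives the required $v=\iota(z)\in\mathcal L_{19}$.

*4. Completing the tails.* In the same way, cancel $e^*$ on $[-N-1,-1]$ by insertions into the right pairs, with $J,J'\subseteq[\eta/4,\eta/2]$. Each pair now consists of its core and at most one inserted piece, and $F=G$ at the endpoints of these pieces. Everywhere else, let $F=G$, interpolating linearly between pieces and attaching exponential tails of rate one beyond them. This creates no further defects. The resulting cdfs are continuous and strictly increasing, and the system is strongly calibrated.

Each new distribution is a mixture of the shifted core distribution, with weight $1-2\eta$, and of a remainder. The remainder lives on $[-N-1,N+1]$ apart from its exponential tails, so its second moment is bounded uniformly in $\eta$. The variances therefore converge as $\eta\to0$. ∎
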